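\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\JJcrit}{\mathcal{J}_{\mathrm{crit}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\dd}{\widehat{d}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}

\title{Persian carpets without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Godillon found a family of cubic rational maps with three kinds of buried Julia components: points, Jordan curves, and the preimages of a copy of the Julia set of $z\mapsto 1/(z-1)^{2}$. His proof realizes a weighted dynamical tree by quasiconformal surgery.

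This paper gives a direct proof. The formula shows that one Fatou domain of a cycle of period 4 surrounds another one, and it follows at once that a Julia component is buried unless it ends up visiting a certain annulus at every fourth iterate. The same argument proves Godillon's theorems for general weights, with an explicit formula in every degree.
\end{abstract}

\tableofcontents

%*******************************************************************************************

\section{Introduction}

Let $f$ be a rational map of degree at least 2 on the Riemann sphere $\CC$, with Julia set $J(f)$. The connected components of $J(f)$ and of $\CC-J(f)$ are the Julia components and the Fatou domains of $f$. A Julia component is \textbf{buried} when none of its points lies on the boundary of a Fatou domain.

McMullen \cite{McM} obtained buried Jordan curves by adding a pole to $z\mapsto z^{n}$. His examples have degree at least 5, and he asked whether a lower degree is possible. Godillon answered with the following result \cite[Theorem 1]{God}, and named these Julia sets Persian carpets.

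\begin{thm}[Godillon]\label{ThmCubic}
For every small enough $\lambda\in\C-\{0\}$, the cubic rational map
$$f_{\lambda}(z)=\frac{(1-\lambda)\big[(1-4\lambda+6\lambda^{2}-\lambda^{3})z-2\lambda^{3}\big]}{(z-1)^{2}\big[(1-\lambda-\lambda^{2})z-2\lambda^{2}(1-\lambda)\big]}$$
is hyperbolic, and its buried Julia components include:
\begin{description}
\item[(point type)] uncountably many points;
\item[(circle type)] uncountably many Jordan curves;
\item[(complex type)] a fixed Julia component, which is the image of the connected Julia set of $f_{0}(z)=1/(z-1)^{2}$ under a quasiconformal homeomorphism of $\CC$, and the countably infinite family of its iterated preimages.
\end{description}
\end{thm}

In \cite{God}, this is derived from two theorems on weighted trees, which we recall as Theorems \ref{ThmEncoding} and \ref{ThmBuried}. The maps are built there by quasiconformal surgery, with the help of a case of the Hurwitz problem, an inverse Gr\"otzsch inequality and several estimates of moduli. The Jordan curves come from the theorem of Pilgrim and Tan \cite{PT} on wandering Julia components. The formula for $f_{\lambda}$ is computed afterwards, and the passage to all small $\lambda$ is sketched.

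Two later works are close to our subject. Cui and Peng \cite[Section 8]{CP} recover a cubic map of this kind from the Thurston type theorem of Cui and Tan \cite{CT}. Wang and Yang \cite{WY} determine by surgery which connected Julia sets occur as buried components. They also show that another explicit cubic family, obtained by adding a simple pole to $z\mapsto 1+a/z^{2}$, has infinitely many buried Jordan curves and a buried copy of the unperturbed Julia set.

We prove all three theorems of Godillon by starting from a formula. Here is the idea in the cubic case. The map $f_{\lambda}$ has the super-attracting cycle $\lambda\mapsto 1\mapsto\infty\mapsto 0\mapsto\lambda$. If $|z|$ is comparable to $|\lambda|$, then $f_{\lambda}(z)=1+O(\lambda)$, hence $f_{\lambda}^{3}(z)=O(\lambda^{4})$ and $f_{\lambda}^{4}(z)=\lambda+O(\lambda^{2})$. So the Fatou domain of $\lambda$ contains the whole circle $|z|=|\lambda|$, and the Fatou domain of $0$ is confined inside this circle. Every Fatou domain is eventually mapped to that of $0$. Hence a point on the boundary of a Fatou domain must, from some time on, be inside the circle at every fourth iterate. \emph{Any Julia component which does not keep this rhythm is buried.} The Julia set of $f_{0}$ survives the perturbation and never goes inside the circle. The Jordan curves that we select go inside at intervals of 3 and 4, and the points that we select have dense orbits.

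Besides textbook facts \cite{Bea,Mil}, the only result we quote is the extension theorem for holomorphic motions, stated in Section \ref{SubSecMotion}.

Several ingredients are borrowed. The trap of Lemma \ref{LemTrap}, made of an annulus and three disks, has the shape of the invariant set in Godillon's surgery, and its sizes in the cubic case are those he indicates in \cite[Section 5]{God}. The subshift used for the encoding is also his. Direct estimates on singular perturbations go back to \cite{McM} and are applied to cubic maps in \cite{WY}. Reading a degenerating family at several scales is the method of rescaling limits \cite{Kiw,Luo}. Julia components are described through nested pieces and pullbacks of curves in \cite{PT,CT,CP}. Our contribution is formula (\ref{EqFamily}) for general weights, the criterion of Lemma \ref{LemRhythm}, and the shorter route that they open.

\textit{Organization of the paper.} Section \ref{SecEncoding} states the theorems for general weights. Section \ref{SecConstruction} defines the maps and locates their critical orbits. Section \ref{SecProperties} proves Theorems \ref{ThmEncoding} and \ref{ThmBuried}, and Section \ref{SecCubic} checks that $f_{\lambda}$ is one of our maps. Two standard facts on expanding maps are proved in Section \ref{SecAppendix}. For Theorem \ref{ThmCubic} alone, one may take $(d_{0},d_{1},d_{2},d_{3})=(1,2,2,1)$ and $g=f_{0}$ throughout, and skip Sections \ref{SubSecUnperturbed} and \ref{SubSecExchanging}.

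%*******************************************************************************************

\section{Encoding by a weighted tree}\label{SecEncoding}

The set of Julia components of $f$ carries the quotient topology from $J(f)$. In other words, a subset is open when, along with each of its members, it contains all Julia components at small enough distance from that member. We write $\JJcrit(f)$ for the set of Julia components which separate two postcritical points of $f$.

Let $P(z)=z^{2}+c$, with $c\approx-0.157+1.032i$, be the quadratic polynomial considered in \cite{God}. Its critical orbit $c_{k}=P^{k}(0)$ has period 4. Its Hubbard tree $\HH_{P}$ has a fixed branching point $\alpha\in J(P)$ and four edges
$$e_{0}=[\alpha,c_{0}],\quad e_{1}=[\alpha,c_{1}],\quad e_{2}=[\alpha,c_{2}],\quad e_{3}=[c_{0},c_{3}].$$
The polynomial $P$ maps $e_{i}$ homeomorphically onto the union of the edges $e_{j}$ for which $i\to j$ is one of the six \textbf{arrows}
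$$0\to1,\quad 1\to2,\quad 2\to0,\quad 2\to3,\quad 3\to0,\quad 3\to1.$$
Put $\JJ(\HH_{P})=\HH_{P}\cap J(P)$, and give each edge $e_{k}$ a positive integer weight $d_{k}$. We always assume that
\begin{equation}\label{H1}
\dd=\tfrac{1}{2}(d_{0}+d_{1}+d_{2}-1)\ \text{is an integer, and}\ \dd\geqslant\max\{2,d_{0},d_{1},d_{2}\},\tag{H1}
\end{equation}
\begin{equation}\label{H2}
d_{0}d_{1}d_{2}d_{3}>d_{0}+d_{3}+1.\tag{H2}
\end{equation}

Two remarks on these conditions are in order.
\begin{enumerate}
\item By (\ref{H1}), the sum of any two of $d_{0},d_{1},d_{2}$ exceeds $\dd$. In particular $d_{1}d_{2}\geqslant 2$.
\item In \cite{God}, the second condition asks that the tree be unobstructed: the matrix with entry $1/d_{i}$ at $(i,j)$ if $i\to j$, and $0$ otherwise, must have spectral radius less than 1. This radius is the only positive root of the characteristic polynomial
$$x^{4}-\frac{(d_{0}+d_{3})x+1}{d_{0}d_{1}d_{2}d_{3}}.$$
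It is less than 1 exactly when the polynomial is positive at $x=1$, which is (\ref{H2}).
\end{enumerate}

The next two statements are Theorems 3 and 4 of \cite{God}.

\begin{thm}[Godillon]\label{ThmEncoding}
Under (\ref{H1}) and (\ref{H2}), there is a rational map $f$ of degree $\dd+d_{3}$ such that:
\begin{description}
\item[(i)] a super-attracting cycle of period 4 attracts all the critical points;
\item[(ii)] there is a homeomorphism $h:\JJcrit(f)\to\JJ(\HH_{P})$ with $h\circ f=P\circ h$;
\item[(iii)] if $h(J)\in e_{k}$ is not eventually mapped to $\alpha$, then $f|_{J}$ has degree $d_{k}$.
\end{description}
\end{thm}

\begin{thm}[Godillon]\label{ThmBuried}
The map $f$ can be chosen so that its buried Julia components include uncountably many points, uncountably many Jordan curves, and the fixed component $J_{\alpha}=h^{-1}(\alpha)$ with the countably infinite family of its iterated preimages. Moreover $J_{\alpha}$ is a quasiconformal image of the connected Julia set of a rational map $g$ of degree $\dd$, all of whose critical points lie in one cycle of period 3 with local degrees $d_{0},d_{1},d_{2}$.
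\end{thm}

%*******************************************************************************************

\section{Construction}\label{SecConstruction}

\subsection{The unperturbed map $g$}\label{SubSecUnperturbed}

The map $g$ is given by the classical dimension count for Pad\'e approximants.

\begin{lem}\label{LemUnperturbed}
There is a rational map $g$ of degree $\dd$ which has the cycle $0\mapsto1\mapsto\infty\mapsto0$, with local degrees $d_{0},d_{1},d_{2}$ at $0,1,\infty$, and no critical point outside this cycle.
\end{lem}

\begin{proof}
Consider the pairs $(S,T)$ of polynomials of degree at most $\dd$ such that $\deg S\leqslant\dd-d_{2}$ and $(z-1)^{d_{1}}$ divides $T$. They form a vector space of dimension $2\dd+2-d_{1}-d_{2}=d_{0}+1$. So there is a nonzero pair for which $z^{d_{0}}$ divides $S-T$. By the first remark above, no nonzero polynomial of degree at most $\dd$ satisfies two of the three conditions imposed on $S$, $T$ and $S-T$. Hence $S$ and $T$ are linearly independent, and $W=S'T-ST'$ is not zero.

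Now $z^{d_{0}-1}(z-1)^{d_{1}-1}$ divides $W$, while $\deg W\leqslant\deg S+\deg T-1\leqslant d_{0}+d_{1}-2$. So $W$ has no further zero, $\deg S=\dd-d_{2}$ and $\deg T=\dd$. A common root of $S$ and $T$ would give $W$ one more zero, counted with multiplicity. Thus $g=S/T$ is as required.
\end{proof}

Since $g$ is postcritically finite and hyperbolic, $J(g)$ is connected and its complement is the basin of the cycle $\{0,1,\infty\}$.

\subsection{Multiplying by a rational factor}

\begin{defn}
A family of rational maps
\begin{equation}\label{EqFamily}
f_{\lambda}(z)=a\,g(z)\,\frac{z^{d_{3}}-p}{z^{d_{3}}-q}
\end{equation}
is \textbf{admissible} if $a,p,q$ are holomorphic functions of $\lambda$ near $0$, the function $q$ has a zero of order exactly $d_{0}+d_{3}$ at $0$, and
$$a=1+O(\lambda^{d_{0}}),\qquad ap=\lambda q,\qquad f_{\lambda}(\lambda)=1.$$
\end{defn}

Such families exist. Taking $a=1$ and $p=\lambda q$, and solving $f_{\lambda}(\lambda)=1$ for $q$, we find
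$$\boxed{f_{\lambda}(z)=g(z)\,\frac{z^{d_{3}}-\lambda q}{z^{d_{3}}-q}\quad\text{with}\quad q=\lambda^{d_{3}}\,\frac{1-g(\lambda)}{1-\lambda g(\lambda)}.}$$

We shall prove Theorems \ref{ThmEncoding} and \ref{ThmBuried} for $f=f_{\lambda}$, where the family is \emph{any} admissible one and $\lambda\neq0$ is \emph{any} small enough parameter. Note that $f_{0}=g$.

The new zeros and poles in (\ref{EqFamily}) are distinct and close to $0$, where $g$ is close to $1$. So $f$ has degree $\dd+d_{3}$, and local degrees $d_{1}$ at $1$ and $d_{2}$ at $\infty$. It has the cycle
$$z_{0}=\lambda\ \mapsto\ z_{1}=1\ \mapsto\ z_{2}=\infty\ \mapsto\ z_{3}=0\ \mapsto\ z_{0},$$
which is super-attracting because $d_{1}d_{2}\geqslant2$. Let $U_{k}$ be the Fatou domain containing $z_{k}$, with indices modulo 4. These four domains are distinct, since $f^{4n}\to z_{k}$ on $U_{k}$.

As $\lambda\to0$, substitution in (\ref{EqFamily}) gives four limits, locally uniform for the spherical metric and valid for any choice of the roots:
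\begin{align}
f(z)&\to g(z)&&\text{on }\CC-\{0\},\label{Lim1}\\
\lambda^{-d_{0}}\big(f(\lambda u)-1\big)&\to b_{0}+b_{1}u^{d_{0}}+b_{2}u^{-d_{3}}&&\text{on }\C-\{0\},\label{Lim2}\\
f(q^{1/d_{3}}u)&\to G(u)=u^{d_{3}}/(u^{d_{3}}-1)&&\text{on }\C,\label{Lim3}\\
\lambda^{-1}f(p^{1/d_{3}}u)&\to 1-u^{d_{3}}&&\text{on }\C.\label{Lim4}
\end{align}
For (\ref{Lim2}), write $f/g=a\big(1+\frac{q-p}{z^{d_{3}}-q}\big)$ and expand $a=1+b_{0}\lambda^{d_{0}}+\cdots$, $g(z)=1+b_{1}z^{d_{0}}+\cdots$ and $q=b_{2}\lambda^{d_{0}+d_{3}}+\cdots$, where $b_{1}b_{2}\neq0$. The same expression shows that $f/g=1+O(\lambda^{d_{0}})$ uniformly on $\{|z|\geqslant|\lambda|\}$. Hence there are $C,\delta>0$ such that for all small $\lambda$, including $\lambda=0$,
\begin{equation}\label{EqBounds}
\begin{aligned}
|f(z)-1|&\leqslant C|z|^{d_{0}}&&\text{if }|\lambda|\leqslant|z|\leqslant\delta,\\
|1/f(z)|&\leqslant C|z-1|^{d_{1}}&&\text{if }|z-1|\leqslant\delta,\\
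|f(z)|&\leqslant C|1/z|^{d_{2}}&&\text{if }|1/z|\leqslant\delta.
\end{aligned}
\end{equation}

\subsection{Trapping the critical points}

The limit in (\ref{Lim2}) has $d_{0}+d_{3}$ critical points in $\C-\{0\}$. Fix $R>2$ so that they lie in $\{1/R<|u|<R\}$. Fix $R_{1}$ larger than the maximum modulus of that limit on the closure of this annulus, and put $R_{2}=2CR_{1}^{d_{1}}$. For small $\lambda$, the annulus and the three disks
\begin{align*}
B_{0}&=\{|\lambda|/R<|z|<R|\lambda|\},&B_{1}&=\{|z-1|<R_{1}|\lambda|^{d_{0}}\},\\
B_{2}&=\{|1/z|<R_{2}|\lambda|^{d_{0}d_{1}}\},&B_{3}&=\{|z|^{d_{3}}<|p|/4\}
\end{align*}
have disjoint closures, and $z_{k}\in B_{k}$.

\begin{lem}\label{LemTrap}
We have $f(\overline{B_{k}})\subset B_{k+1}$ and $\overline{B_{k}}\subset U_{k}$ for every $k$. All the critical points of $f$ lie in $B_{0}\cup\{1,\infty\}\cup B_{3}$. In particular $f$ is hyperbolic.
\end{lem}

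\begin{proof}
The choices of $R_{1}$ and $R_{2}$ give the first inclusion for $k=0$ and $k=1$. On $\overline{B_{2}}$ we have $|f|^{d_{3}}=O(|\lambda|^{d_{0}d_{1}d_{2}d_{3}})$ by (\ref{EqBounds}), whereas $p$ has a zero of order $d_{0}+d_{3}+1$. So (\ref{H2}) gives the case $k=2$. On $\overline{B_{3}}$ we have $|f-\lambda|<|\lambda|/3$ by (\ref{Lim4}), which gives the case $k=3$.

Thus $f^{4}$ maps $\overline{B_{0}}$, which contains the disk $\{|z-\lambda|<|\lambda|/2\}$, into $\{|z-\lambda|<|\lambda|/3\}$. By the Schwarz lemma, $\overline{B_{0}}$ lies in the basin of the cycle. So does each $\overline{B_{k}}$, which is connected and therefore lies in $U_{k}$.

By (\ref{Lim2}), (\ref{Lim4}) and Rouch\'e's theorem, $f$ has $d_{0}+d_{3}$ critical points in $B_{0}$ and $d_{3}-1$ in $B_{3}$, counted with multiplicity. Adding $d_{1}-1$ at $1$ and $d_{2}-1$ at $\infty$, we reach the full count $2(\dd+d_{3})-2$.
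\end{proof}

The complement $\Omega$ of $B_{0}\cup B_{1}\cup B_{2}\cup B_{3}$ has two connected components, a closed pair of pants $X$ and a closed annulus $Y$:
$$X=\{|z|\geqslant R|\lambda|\}-(B_{1}\cup B_{2}),\qquad Y=\Delta-B_{3},\quad\text{where }\Delta=\{|z|\leqslant|\lambda|/R\}.$$
By Lemma \ref{LemTrap}, the compact set $f^{-1}(\Omega)$ lies in $\interior\Omega$, and $f:f^{-1}(\Omega)\to\Omega$ is a covering. By the Schwarz--Pick lemma, $f$ expands the hyperbolic metric of $\interior\Omega$ by a uniform factor $\kappa>1$ on $f^{-1}(\interior\Omega)$. Therefore
$$J(f)=\bigcap_{n\geqslant0}f^{-n}(\Omega),$$
and the cycle attracts all other points. A \textbf{piece} of depth $n$ is a connected component of $f^{-n}(\Omega)$. A decreasing intersection of continua is a continuum, so the Julia components are exactly the intersections of the nested sequences of pieces of depths $0,1,2,\dots$

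\subsection{Pulling back curves}

By a curve we mean a smooth Jordan curve in $\Omega$. It is \textbf{trivial} if it bounds a disk in $\Omega$. Any other curve is isotopic in $\Omega$ to exactly one of the circles $\{|z|=R|\lambda|\}$, $\partial B_{1}$, $\partial B_{2}$, $\partial B_{3}$, and we say accordingly that it has \textbf{type} $0$, $1$, $2$ or $3$. A curve of type $k$ separates $z_{k}$ from $z_{k+1}$. Disks lift under coverings, so the preimages of a trivial curve are trivial.

\begin{lem}\label{LemCurves}
The following properties hold.
\begin{description}
\item[(i)] The preimage of a curve of type $j$ consists of trivial curves and, for each arrow $i\to j$, of one curve of type $i$, which is mapped with degree $d_{i}$.
\item[(ii)] Each point of $X$ has exactly $d_{3}$ preimages in $Y$.
\item[(iii)] Some closed disk $D\subset\interior\Omega$ meets $J(f)$ and has its boundary in the Fatou set.
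\end{description}
\end{lem}

\begin{proof}
Isotopies lift, so for \textbf{(i)} it is enough to treat one curve $\gamma$ of each type.

For $j=0,1,2$, let $\gamma$ be a small circle, independent of $\lambda$, around $0,1,\infty$ respectively. By (\ref{Lim1}) and (\ref{Lim3}), each component of $g^{-1}(\gamma)$, and each component of $G^{-1}(\gamma)$ in the coordinate $u=z/q^{1/d_{3}}$, is approximated by a component of $f^{-1}(\gamma)$ with the same degree. These degrees add up to $\dd+d_{3}$, so there is no other component. As $\lambda\to0$, the set $X$ exhausts $\C-\{0,1\}$, and $Y$ exhausts $\C-\{0\}$ in the coordinate $u$. So the components coming from $g$ lie in $X$ and those coming from $G$ lie in $Y$. This proves \textbf{(ii)} on $\gamma$, hence on the connected set $X$.

The set $g^{-1}(\gamma)$ consists of a small curve around each preimage of the center of $\gamma$. Exactly one of these preimages is in $\{0,1,\infty\}$. It accounts for the arrow $2\to0$, $0\to1$ or $1\to2$, and the others give trivial curves. For $j=0,1$, the set $G^{-1}(\gamma)$ is a single curve separating $0$ from $\infty$, which accounts for $3\to0$ and $3\to1$. For $j=2$, it consists of small curves around the roots of $u^{d_{3}}=1$, which give trivial curves.

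For $j=3$, take $\gamma=\partial\Delta$. By Lemma \ref{LemTrap}, the set $f^{-1}(\Delta)$ contains $\overline{B_{2}}$, avoids $\overline{B_{0}}\cup\overline{B_{1}}\cup\overline{B_{3}}$, and has no critical point other than $\infty$. Its components are thus closed disks, each containing one zero of $f$. The one containing $\infty$ has degree $d_{2}$ and a boundary of type 2, which accounts for $2\to3$. The others lie in $\interior\Omega$, and there is at least one of them, say $D$, because $d_{2}<\deg f$. It satisfies \textbf{(iii)}: we have $\partial\Delta\subset U_{0}$, and $\Delta$ meets $J(f)$ since it meets both $U_{0}$ and $U_{3}$.
\end{proof}

A \textbf{path} is a finite or infinite word $s_{0}s_{1}\dots$ in which every $s_{n}\to s_{n+1}$ is an arrow. Let $\Sigma$ be the compact space of infinite paths, and $\sigma$ the shift on $\Sigma$.

Given a path $s_{0}\dots s_{n}$, pull back a curve of type $s_{n}$ along its arrows. We get a curve of type $s_{0}$, on which $f^{n}$ has degree $d_{s_{0}}\cdots d_{s_{n-1}}$. Let $N(s_{0}\dots s_{n})$ be the piece of depth $n$ containing it. This piece does not depend on the initial curve, because isotopies lift. Consequently
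$$N(s_{0}\dots s_{n+1})\subset N(s_{0}\dots s_{n})\qquad\text{and}\qquad f(N(s_{0}\dots s_{n+1}))=N(s_{1}\dots s_{n+1}).$$
If $s_{n}=3$, then $N(s_{0}\dots s_{n})$ covers $Y$, so it is an annulus with the above curve as its core. Each $s\in\Sigma$ now defines a Julia component
$$J_{s}=\bigcap_{n\geqslant0}N(s_{0}\dots s_{n}).$$
We have $f(J_{s})=J_{\sigma(s)}$, and $f^{n}(J_{s})$ lies in $Y$ if $s_{n}=3$ and in $X$ otherwise.

\subsection{The fixed Julia component}

\begin{lem}\label{LemFixed}
The set $J_{\alpha}$ of points whose whole orbit lies in $X$ is a fixed Julia component. It is the image of $J(g)$ under a quasiconformal homeomorphism of $\CC$.
\end{lem}

\begin{proof}
Composing the three bounds (\ref{EqBounds}) gives $|f^{3}(z)|=O(|z|^{d_{0}d_{1}d_{2}})$ for small $z$ with $|z|\geqslant|\lambda|$. Since $d_{0}d_{1}d_{2}\geqslant2$, there is $\rho>0$ independent of $\lambda$ such that
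$$|f^{3}(z)|\leqslant|z|/2\qquad\text{whenever }|\lambda|\leqslant|z|\leqslant\rho.$$
For $\lambda=0$, this shows that the disk $\{|z|\leqslant\rho\}$ lies in the Fatou set of $g$. For $\lambda\neq0$, it shows that an orbit which enters this disk reaches $\{|z|<|\lambda|\}$, and so leaves $X$. Conversely, an orbit which leaves $X$ reaches $Y\cup B_{3}=\Delta\subset\{|z|\leqslant\rho\}$. Therefore $J_{\alpha}$ is equal to
\begin{equation}\label{EqK}
K_{\lambda}=\{z\in\CC:\ |f_{\lambda}^{n}(z)|>\rho\ \text{for all }n\geqslant0\}.
\end{equation}
On $\{|z|>\rho\}$ the perturbation is no longer singular. The usual stability of expanding sets (Lemma \ref{LemMotion}) gives a quasiconformal homeomorphism of $\CC$ which sends $J(g)$ onto $K_{\lambda}$.

So $J_{\alpha}$ is a connected and forward invariant subset of $J(f)$. The Julia component containing it is then fixed and lies in $X$. By the definition of $J_{\alpha}$, it is equal to $J_{\alpha}$.
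\end{proof}

%*******************************************************************************************

\section{Properties}\label{SecProperties}

\subsection{Dynamics of the separating components}\label{SubSecExchanging}

We code both $\JJcrit(f)$ and $\JJ(\HH_{P})$ by $\Sigma$, and check that the two codings have the same fibers.

\begin{lem}\label{LemOnto}
The map $s\mapsto J_{s}$ is a continuous surjection from $\Sigma$ onto $\JJcrit(f)$.
\end{lem}

\begin{proof}
The compact sets $N(s_{0}\dots s_{n})$ decrease to $J_{s}$, which gives continuity. Each of them contains a curve of type $s_{0}$, so it meets every arc joining the postcritical points $z_{s_{0}}$ and $z_{s_{0}+1}$. The same is then true of $J_{s}$, and $J_{s}\in\JJcrit(f)$.

Conversely, suppose that a Julia component $J$ separates two postcritical points. These lie outside $\Omega$. So the piece $N$ of depth $n$ containing $J$ separates them, and so does one of its boundary curves $\gamma$. Thus $\gamma$ is not trivial, and neither are $f(\gamma),\dots,f^{n}(\gamma)$. By Lemma \ref{LemCurves}, the types of these curves form a path $s_{0}\dots s_{n}$, and $N=N(s_{0}\dots s_{n})$. As $n$ is arbitrary and $\Sigma$ is compact, $J=J_{s}$ for some $s\in\Sigma$.
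\end{proof}

On the tree we use the usual Markov coding. Let $e_{k}'$ be the smallest subarc of $e_{k}$ containing $e_{k}\cap J(P)$. For $s\in\Sigma$, the pullbacks of $e'_{s_{n}}$ along $s_{0}\dots s_{n}$ are nested arcs with endpoints in $J(P)$. Their diameters tend to $0$, because $P$ is hyperbolic and the arcs $e_{k}'$ avoid its postcritical set. They shrink to the only point $x_{s}\in\JJ(\HH_{P})$ such that $P^{n}(x_{s})\in e_{s_{n}}$ for all $n$. So $s\mapsto x_{s}$ is a continuous surjection from $\Sigma$ onto $\JJ(\HH_{P})$, and $P(x_{s})=x_{\sigma(s)}$.

\begin{lem}\label{LemFibers}
Each of the equalities $J_{s}=J_{s'}$ and $x_{s}=x_{s'}$ holds if and only if the digit $3$ occupies the same positions in $s$ and $s'$.
\end{lem}

\begin{proof}
These positions are the times at which $J_{s}$ visits $Y$. They are also the times at which $x_{s}$ visits $e_{3}$, since $e_{3}$ meets the other edges only at $c_{0}\notin J(P)$. So the condition is necessary.

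Assume that it holds, with $s\neq s'$. Every digit has only one predecessor other than $3$, so $s$ and $s'$ agree up to any occurrence of $3$. Hence $s=wt$ and $s'=wt'$, where the word $w$ is empty or ends with $3$, and the paths $t,t'$ contain no $3$. We have $x_{t}=x_{t'}=\alpha$, and $x_{s}=x_{s'}$ follows since $P$ is injective on each edge. By Lemma \ref{LemFixed} we also have $J_{t}=J_{t'}=J_{\alpha}$, which ends the proof if $w$ is empty.

Otherwise write $w=s_{0}\dots s_{n}$ and $d=d_{s_{0}}\cdots d_{s_{n}}$. The annulus $N(w)$ covers $Y$ with degree $d/d_{3}$. By Lemma \ref{LemCurves}\,\textbf{(ii)}, each point of $X$ has exactly $d$ preimages under $f^{n+1}$ in $N(w)$. For $m>n$, the pieces $N(s_{0}\dots s_{m})$ and $N(s'_{0}\dots s'_{m})$ lie in $N(w)$. Under $f^{n+1}$, both cover the piece of depth $m-n-1$ which contains $J_{\alpha}$. Both coverings have degree at least $d$, since each piece contains a curve mapped with degree $d$. The two pieces must therefore coincide, and $J_{s}=J_{s'}$.
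\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEncoding}]
Point \textbf{(i)} is contained in Lemma \ref{LemTrap}. By Lemmas \ref{LemOnto} and \ref{LemFibers}, the rule $h(J_{s})=x_{s}$ defines a bijection with $h\circ f=P\circ h$ and $h(J_{\alpha})=\alpha$. The space $\JJcrit(f)$ is Hausdorff, as distinct Julia components lie in disjoint pieces of some depth. Since $\Sigma$ is compact, both codings are quotient maps, and $h$ is a homeomorphism. This is \textbf{(ii)}.

If $x_{s}$ is not eventually mapped to $\alpha$, then $e_{s_{0}}$ is the only edge containing it, and $s_{n}=3$ for infinitely many $n\geqslant1$. For these $n$, the map $f:N(s_{0}\dots s_{n})\to N(s_{1}\dots s_{n})$ is a covering of annuli of degree $d_{s_{0}}$. So each point of $f(J_{s})$ has exactly $d_{s_{0}}$ preimages in $J_{s}$. This is \textbf{(iii)}.
\end{proof}

\subsection{The three types of buried components}\label{SubSecBuried}

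One criterion serves for all three types.

\begin{lem}\label{LemRhythm}
If $z$ lies on the boundary of a Fatou domain, then there is $n\geqslant0$ such that $f^{n+4k}(z)\in Y$ for all $k\geqslant0$.
\end{lem}

\begin{proof}
The domain $U_{3}$ contains $0$ and avoids the annulus $B_{0}\subset U_{0}$, so it lies in $\Delta$. Let $z\in\partial U$, where $U$ is a Fatou domain, and choose $n$ with $f^{n}(U)\subset U_{3}$. Then $f^{n+4k}(z)\in\overline{U_{3}}\cap J(f)\subset\Delta-B_{3}=Y$.
\end{proof}

\begin{lem}[Point type]\label{LemPoint}
Uncountably many points are buried Julia components.
\end{lem}

\begin{proof}
The points whose orbit is dense in $J(f)$ form a residual subset of the perfect set $J(f)$ (see \cite[\S4]{Mil}), so there are uncountably many of them. Let $z$ be such a point and $J$ its Julia component. The orbit of $z$ visits every nonempty open subset of $J(f)$ infinitely often.

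One such subset is $D\cap J(f)$, with $D$ from Lemma \ref{LemCurves}\,\textbf{(iii)}. When $f^{n}(z)\in D$, we have $f^{n}(J)\subset D$ because $\partial D$ avoids $J(f)$. So $J$ lies in the image of $D$ under a branch of $f^{-n}$, which has diameter $O(\kappa^{-n})$. Hence $J=\{z\}$.

Another such subset consists of the $y\in J(f)$ with $y,f(y),f^{2}(y),f^{3}(y)\in X$; it is nonempty since it contains $J_{\alpha}$. So the orbit of $z$ infinitely often avoids $Y$ four times in a row, and $\{z\}$ is buried by Lemma \ref{LemRhythm}.
\end{proof}

\begin{lem}[Circle type]\label{LemCircle}
Uncountably many Jordan curves are buried Julia components.
\end{lem}

\begin{proof}
The pieces $A_{3}=N(3123)$ and $A_{4}=N(30123)$ are essential annuli in $\interior Y$. For $k=3,4$, the map $F_{k}=f^{k}:A_{k}\to Y$ is a covering of degree at least $d_{1}d_{2}\geqslant2$. Let $s\in\Sigma$ be a concatenation of the words $312$ and $3012$, with successive lengths $k_{0},k_{1},\dots$. Each set $F_{k_{0}}^{-1}\cdots F_{k_{n}}^{-1}(Y)$ is a single essential annulus, so it is the piece of depth $k_{0}+\dots+k_{n}$ containing $J_{s}$. By Lemma \ref{LemAnnuli}, their intersection $J_{s}$ is a Jordan curve.

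The gaps between the visits of $J_{s}$ to $Y$ are $k_{0},k_{1},\dots$, so distinct sequences give distinct curves. By Lemma \ref{LemRhythm}, the curve is buried unless $k_{n}=4$ for all large $n$. This excludes only countably many sequences.
\end{proof}

\begin{lem}[Complex type]\label{LemComplex}
The Julia components eventually mapped onto $J_{\alpha}$, including $J_{\alpha}$ itself, are buried and form a countably infinite family.
\end{lem}

\begin{proof}
They visit $Y$ finitely many times, so they are buried by Lemma \ref{LemRhythm}. The family is countable since a Julia component has at most $\deg f$ preimages. It contains the distinct components $J_{s}$ with $s=(312)^{n}012012\dots$ and $n\geqslant0$.
\end{proof}

Together with Lemmas \ref{LemUnperturbed} and \ref{LemFixed}, these three lemmas prove Theorem \ref{ThmBuried}.

%*******************************************************************************************

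\section{The cubic case}\label{SecCubic}

\begin{proof}[Proof of Theorem \ref{ThmCubic}]
The weights $(d_{0},d_{1},d_{2},d_{3})=(1,2,2,1)$ satisfy (\ref{H1}) with $\dd=2$, and (\ref{H2}) reads $4>3$. The map $g(z)=1/(z-1)^{2}$ has the properties listed in Lemma \ref{LemUnperturbed}. Godillon's map has the form (\ref{EqFamily}) with
$$a=\frac{(1-\lambda)(1-4\lambda+6\lambda^{2}-\lambda^{3})}{1-\lambda-\lambda^{2}},\quad p=\frac{2\lambda^{3}}{1-4\lambda+6\lambda^{2}-\lambda^{3}},\quad q=\frac{2\lambda^{2}(1-\lambda)}{1-\lambda-\lambda^{2}}.$$
Clearly $a=1+O(\lambda)$, the function $q$ has a double zero at $0$, and $ap=\lambda q$. At $z=\lambda$, the numerator and the denominator in Theorem \ref{ThmCubic} are both equal to $\lambda(1-\lambda)^{2}(1-3\lambda+\lambda^{2})$, so $f_{\lambda}(\lambda)=1$. The family is thus admissible. The theorem follows from Lemmas \ref{LemTrap}, \ref{LemFixed}, \ref{LemPoint}, \ref{LemCircle} and \ref{LemComplex}.
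\end{proof}

%*******************************************************************************************

\section{Appendix}\label{SecAppendix}

The two lemmas below are classical uses of the contraction principle, and we include their proofs for completeness. In both, $\Ball(x,r)$ denotes a closed ball for the hyperbolic metric at hand.

\subsection{Stability of an expanding set}\label{SubSecMotion}

A holomorphic motion of a set $E\subset\CC$ is a family of injections $\varphi_{\lambda}:E\to\CC$, indexed by a disk centered at $0$, such that $\varphi_{0}$ is the identity and $\lambda\mapsto\varphi_{\lambda}(x)$ is holomorphic for each $x\in E$. The extension theorem \cite{MSS,Slo} says that each $\varphi_{\lambda}$ is then the restriction of a quasiconformal homeomorphism of $\CC$.

\begin{lem}\label{LemMotion}
Suppose that $\{|z|\leqslant\rho\}$ lies in the Fatou set of $g$. Then for small $\lambda$, the set $K_{\lambda}$ defined by (\ref{EqK}) is the image of $J(g)$ under a quasiconformal homeomorphism of $\CC$.
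\end{lem}

\begin{proof}
The map $(\lambda,z)\mapsto f_{\lambda}(z)\in\CC$ is holomorphic for small $\lambda$ and $|z|>\rho/2$. The orbit under $g$ of any point outside $J(g)$ enters $\{|z|<\rho\}$, and its first entry persists when $(\lambda,z)$ varies slightly. So $K_{0}=J(g)$ and, by compactness, any given neighborhood of $J(g)$ contains $K_{\lambda}$ for small $\lambda$.

By the Schwarz--Pick lemma, $g$ strictly expands the hyperbolic metric of $\C-\{0,1\}$ on the compact set $J(g)$. So there are $r>0$, $\tau>1$ and a neighborhood $V$ of $J(g)$ such that, for $x\in V$ and small $\lambda$, the ball $\Ball(x,r)$ lies in $\{|z|>\rho\}$ and $f_{\lambda}$ multiplies distances on it by at least $\tau$. Its image then contains $\Ball(f_{\lambda}(x),\tau r)$, hence $\Ball(f_{\mu}(x),r)$ if $\lambda$ and $\mu$ are small enough.

Let $x\in K_{\mu}$ and $x_{n}=f_{\mu}^{n}(x)\in V$. The inverse branches $\Ball(x_{n+1},r)\to\Ball(x_{n},r)$ of $f_{\lambda}$ are uniform contractions. So exactly one point $y=\varphi_{\mu,\lambda}(x)$ satisfies
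$$\dist\big(f_{\lambda}^{n}(y),f_{\mu}^{n}(x)\big)\leqslant r\qquad\text{for all }n\geqslant0,$$
and this point lies in $K_{\lambda}$. The condition is symmetric in $(\mu,x)$ and $(\lambda,y)$, so $\varphi_{\mu,\lambda}:K_{\mu}\to K_{\lambda}$ is a bijection with inverse $\varphi_{\lambda,\mu}$. Moreover $y$ depends holomorphically on $\lambda$, as the uniform limit of the pullbacks of the points $x_{n}$. Thus $\varphi_{0,\lambda}:J(g)\to K_{\lambda}$ is a holomorphic motion, and the extension theorem applies.
\end{proof}

\subsection{Nested annuli}

\begin{lem}\label{LemAnnuli}
Let $Y$ be a closed round annulus centered at $0$. Let $F_{k}:A_{k}\to Y$ be finitely many holomorphic coverings of degree at least 2, where each $A_{k}$ is an essential closed annulus in $\interior Y$. Then for every sequence $k_{0},k_{1},\dots$ of indices, $L=\bigcap_{n}F_{k_{0}}^{-1}\cdots F_{k_{n}}^{-1}(Y)$ is a Jordan curve.
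\end{lem}

\begin{proof}
Give the vertical strip $\Pi=\exp^{-1}(\interior Y)$ its hyperbolic metric, and let $\ell(t)=\ell(0)+it$ be its central line. Each $F_{k}$ lifts to a conformal isomorphism from $\exp^{-1}(\interior A_{k})$ onto $\Pi$. Its inverse $\psi_{k}$ satisfies $\psi_{k}(\zeta+2\pi im_{k})=\psi_{k}(\zeta)+2\pi i$, where $m_{k}=\pm\deg F_{k}$. Since $A_{k}$ is compact in $\interior Y$, the maps $\psi_{k}:\Pi\to\Pi$ have a common Lipschitz constant $\theta<1$. By periodicity, $\dist(\psi_{k}(\ell(m_{k}t)),\ell(t))$ is bounded. So for a large enough $r$ we have, for all $k$ and $t$,
$$\psi_{k}\big(\Ball(\ell(m_{k}t),r)\big)\subset\Ball(\ell(t),r),\qquad\text{and}\qquad\psi_{k}(\Pi)\subset\bigcup_{t'\in\R}\Ball(\ell(t'),r).$$

Put $\Psi_{n}=\psi_{k_{0}}\circ\dots\circ\psi_{k_{n-1}}$ and $M_{n}=m_{k_{0}}\cdots m_{k_{n-1}}$, so that $\exp^{-1}(L)=\bigcap_{n}\Psi_{n}(\Pi)$. By the first inclusion, the compact sets $Q_{n}(t)=\Psi_{n}(\Ball(\ell(M_{n}t),r))$ are nested. Their diameters are at most $2r\theta^{n}$, so they shrink to a point $\eta(t)\in\exp^{-1}(L)$. As the uniform limit of $\Psi_{n}(\ell(M_{n}t))$, the map $\eta$ is continuous and satisfies $\eta(t+2\pi)=\eta(t)+2\pi i$.

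If $\eta(t)=\eta(t')$, then $\dist(\ell(M_{n}t),\ell(M_{n}t'))\leqslant2r$ for all $n$, because $\Psi_{n}$ is injective. Since $|M_{n}|\to\infty$, this forces $t=t'$. By the second inclusion, each point of $\exp^{-1}(L)$ lies, for every $n$, in some $Q_{n}(t)$. It therefore belongs to the closed set $\eta(\R)$. So $\exp\circ\,\eta$ induces a homeomorphism from $\R/2\pi\Z$ onto $L$.
\end{proof}

%*******************************************************************************************

\end{document}
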